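\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
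\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\DCat}{\mathrm{DCat}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Ambi}{\mathrm{Ambi}}
\newcommand{\Ortho}{\mathrm{Ortho}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\bbCat}{\mathbb{C}\mathrm{at}}
\newcommand{\bbFact}{\mathbb{F}\mathrm{act}}
\newcommand{\vop}{v\text{-}\mathrm{op}}

\title[Short Proofs of Un/straightening and Monadicity]{Short Proofs of Un/straightening and Monadicity for Factorization Systems on $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Gei\ss's theorems on factorization systems on $\infty$-categories. The classification of ambifibrations is obtained by rebracketing a fourfold factorization, without solving a lifting problem in the total category. Together with Juran's straightening of the underlying functors, it exhibits the two sides of the un/straightening equivalence as the same subspace of one space. Monadicity over $\infty$-categories follows from a retract argument.
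\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a category with a factorization system, each morphism decomposes into an \textit{egressive} morphism followed by an \textit{ingressive} one. There are two ways to make the definition precise. One may ask that the two classes be orthogonal. Or one may ask that they contain the equivalences, be closed under composition, and factor each morphism uniquely. The two definitions also agree for $\infty$-categories \cite[Proposition A.0.4]{BS}. In this paper, we show that the second is well suited to the fibrations recently studied by Gei\ss\ \cite{Geiss}.

\begin{introdefinition}[{\cite[Definition 4.2]{Geiss}}]
Let $\E^\dagger$ and $\C^\dagger$ be $\infty$-categories with factorization systems. A functor $p\colon\E^\dagger\to\C^\dagger$ preserving both classes is an \textit{ambifibration} if egressive morphisms have egressive cocartesian lifts and ingressive morphisms have ingressive cartesian lifts.
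\end{introdefinition}

Such lifts give transport functors $e_\#$ and $m^*$ between the fibers $\E_c$, for $e$ egressive and $m$ ingressive. Call a collection of factorization systems on the fibers \textit{transport-stable} if every $e_\#$ preserves egressive morphisms and every $m^*$ preserves ingressive morphisms. The following two results are \cite[Theorems 4.7 and 5.10]{Geiss}.

\begin{introtheorem}[Theorem \ref{Classification}]\label{IntroClassification}
Suppose that a functor $p\colon\E\to\C$ has cocartesian lifts of the egressive and cartesian lifts of the ingressive morphisms of $\C^\dagger$. Restriction to the fibers identifies the space of ambifibrations with underlying functor $p$ with the set of transport-stable collections.
\end{introtheorem}

\begin{introtheorem}[Un/Straightening, Theorem \ref{UnStraightening}]\label{IntroUnStraightening}
The space of ambifibrations over $\C^\dagger$ is given, naturally in $\C^\dagger$, by
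\[
\Ambi(\C^\dagger)^\simeq\simeq\Map_{\DCat}(\iota(\C^\dagger)^{\vop},\bbFact).
\]
\end{introtheorem}

Here $\iota(\C^\dagger)$ is the double $\infty$-category of egressive and ingressive morphisms of $\C^\dagger$, and $\bbFact$ is Gei\ss's double $\infty$-category of factorization systems. Both are recalled below.

Our proof rests on one computation. Write $X\cdot Y$ for the space of composable pairs consisting of a morphism in $X$ followed by one in $Y$. Let $P$ consist of the cocartesian lifts of egressive morphisms, $Q$ of the cartesian lifts of ingressive morphisms, and $V$ of the morphisms over equivalences. The space of all morphisms of $\E$ is $P\cdot V\cdot Q$. Factorization systems on the fibers decompose $V$ as $A\cdot B$, and therefore
\[
P\cdot V\cdot Q\;\simeq\;P\cdot(A\cdot B)\cdot Q\;\simeq\;(P\cdot A)\cdot(B\cdot Q).
\]
So the classes $P\cdot A$ and $B\cdot Q$ always factor morphisms uniquely. Transport-stability says exactly that they are closed under composition.

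This computation replaces the orthogonality proof of \cite[Proposition 4.6]{Geiss}, which uses a three-dimensional diagram of mapping spaces followed by an analysis of its fibers. To pass from Theorem \ref{IntroClassification} to Theorem \ref{IntroUnStraightening}, Gei\ss\ develops a lifting theory for faithful functors of $n$-uple $\infty$-categories, constructs a comparison map by covering space theory, and compares fibers. We instead identify both sides with the same subpresheaf of one presheaf, which gives the equivalence and its naturality at once. Like Gei\ss, we take as given Juran's straightening of the underlying functors \cite{Juran}, which involves no choice of factorization systems on the fibers. This is the only input beyond basic $\infty$-category theory, and no result of \cite{Geiss} is used.

The ingredients of the computation have classical origins. The product $X\cdot Y$ is the composition of spans with which Rosebrugh--Wood \cite{RW} describe factorization systems as distributive laws. For ordinary categories, the decomposition $P\cdot V\cdot Q$ is a known example of a ternary factorization system \cite{Ternary}.

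We also treat the other structural result of Gei\ss, \cite[Theorem 6.6]{Geiss}, whose version for ordinary categories is due to Korostenski--Tholen \cite{KT}.

\begin{introtheorem}[Theorem \ref{Monadicity}]\label{IntroMonadicity}
Factorization systems are monadic over $\infty$-categories.
\end{introtheorem}

We follow Gei\ss\ in descending the functorial factorization along a split colimit. Orthogonality then holds because a retract of an equivalence is an equivalence. This replaces the study of homotopy groups of split simplicial spaces in \cite{Geiss} and avoids a gap in that argument (Remark \ref{Gap}).

\subsection*{Outline}
Section \ref{Background} fixes notation, proves the unique factorization criterion and states Juran's theorem. Theorems \ref{IntroClassification} and \ref{IntroUnStraightening} are proved in Sections \ref{Ambifibrations} and \ref{Straightening}. Section \ref{MonadicitySection} proves Theorem \ref{IntroMonadicity} and can be read directly after Recollection \ref{Basics}. We do not revisit the general lifting theorem of \cite{Geiss} or its $2$-categorical variants of un/straightening.

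\subsection*{Conventions}
\begin{itemize}
\item From now on, ``category'' means $\infty$-category and spaces are called \textit{anima}. A \textit{sub-anima} is a union of components.
\item We write $\Cat$ for the category of small categories, $\E^\simeq$ for the core of $\E$, and $\Ar(\E)=\Fun([1],\E)$.
\item A \textit{class} of morphisms of $\E$ is a sub-anima of $M_\E\coloneqq\Map([1],\E)$. The class of equivalences is $I_\E\simeq\E^\simeq$.
\end{itemize}

\section{Unique Factorization and Double Categories}\label{Background}

We call $l\colon a\to b$ \textit{left orthogonal} to $r\colon x\to y$ if
\begin{equation}\label{Orthogonality}
\Map(b,x)\longrightarrow\Map(b,y)\times_{\Map(a,y)}\Map(a,x)
\end{equation}
is an equivalence. A \textit{factorization system} on $\E$ is a pair $(L,R)$ of classes, the egressive and the ingressive morphisms, such that $L$ is left orthogonal to $R$ and each morphism has the form $r\circ l$ with $l\in L$ and $r\in R$. We write $\E^\dagger=(\E,L,R)$. These triples and the functors preserving both classes form a category $\Fact$. Its mapping anima are sub-anima of those of $\Cat$, and the fiber of $\Fact^\simeq\to\Cat^\simeq$ over $\E$ is the set of factorization systems on $\E$.

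\begin{recollection}[{\cite[Propositions 5.2.8.6, 5.2.8.11, 5.2.8.17]{HTT}}]\label{Basics}
A factorization system has the following properties.\footnote{Closure under retracts, which is assumed in \cite{HTT}, is automatic \cite[Tag 04QF]{Kerodon}.}
\begin{enumerate}
\item Each class is the orthogonal complement of the other. Hence both contain the equivalences and are closed under composition. If $l$ and $f\circ l$ are egressive, so is $f$, and dually.
\item Composition is an equivalence from the full subcategory of $\Fun([2],\E)$ on the egressive-ingressive pairs to $\Ar(\E)$. Its inverse gives a section $\sigma\colon\Ar(\E)\to\Fun([2],\E)$ of composition, natural in $\E^\dagger\in\Fact$.
\end{enumerate}
\end{recollection}

\begin{notation}
For classes $X_1,\dots,X_n$ of morphisms of $\E$, put
\[
X_1\cdots X_n\coloneqq X_1\times_{\E^\simeq}\dots\times_{\E^\simeq}X_n\subseteq\Map([n],\E).
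\]
This is the anima of strings whose $i$-th arrow lies in $X_i$. We write $X_1\cdots X_n\iso Y$ if composition is an equivalence onto the class $Y$. Composition is associative and retains the two outer endpoints, so such an equivalence may be substituted into any longer product.
\end{notation}

The next criterion is known. We include a proof to keep the argument self-contained.

\begin{lemma}[{\cite[Proposition A.0.4]{BS}}]\label{Criterion}
Two classes $L,R$ containing the equivalences form a factorization system on $\E$ if and only if both are closed under composition and $L\cdot R\iso M_\E$.
\end{lemma}
\begin{proof}
Necessity is part of Recollection \ref{Basics}. For sufficiency, put $M=M_\E$ and consider the squares
\[
\begin{tikzcd}
L\cdot L\cdot R\cdot R\arrow[r]\arrow[d] & L\cdot L\cdot R\arrow[d] & & L\cdot M\cdot R\arrow[r]\arrow[d] & L\cdot M\arrow[d]\\
L\cdot R\cdot R\arrow[r] & L\cdot R, & & M\cdot R\arrow[r] & M.
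\end{tikzcd}
\]
Horizontal maps compose the last two arrows and vertical maps the first two. The left square is cartesian, being the product over $\E^\simeq$ of the maps $L\cdot L\to L$ and $R\cdot R\to R$. Substituting $L\cdot R\iso M$ in each corner identifies it with the right square. Hence $L\cdot M\cdot R\to(L\cdot M)\times_M(M\cdot R)$ is an equivalence. Its fiber over $(l,r)\in L\times R$ is the map \eqref{Orthogonality}.
\end{proof}

The conditions of the lemma are stable under limits. Thus pullbacks in $\Fact$ are computed on the underlying categories and the two classes. In particular, the fibers of a morphism in $\Fact$ inherit factorization systems. Since (co)cartesian lifts are stable under base change, we obtain three presheaves of anima on $\Fact$:
\begin{itemize}
\item $\Fib(\C^\dagger)\subseteq(\Cat_{/\C})^\simeq$ consists of the functors with cocartesian lifts of egressive and cartesian lifts of ingressive morphisms.
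\item $\Ambi(\C^\dagger)^\simeq\subseteq(\Fact_{/\C^\dagger})^\simeq$ consists of the ambifibrations.
\item $\Ortho(\C^\dagger)^\simeq\subseteq\Ambi(\C^\dagger)^\simeq$ consists of the \textit{curved orthofibrations}, i.e.\ those ambifibrations for which all ingressive morphisms of the total category are cartesian.
\end{itemize}

A \textit{double category} is a bisimplicial anima that is complete Segal in each variable. These form a full subcategory $\DCat$ of bisimplicial anima. The objects, horizontal morphisms and vertical morphisms of $X$ are the points of $X_{0,0}$, $X_{1,0}$ and $X_{0,1}$, and $X^{\vop}$ is obtained by reversing the second variable. We need two examples:
\[
\iota(\C^\dagger)_{n,k}=\Map_{\Fact}([n]^\sharp\times[k]^\flat,\C^\dagger),\qquad
\bbCat_{n,k}=\Map_{2\Cat}([k]\boxtimes[n],\mathbf{Cat}).
\]
Here $\sharp$ resp.\ $\flat$ declares all morphisms egressive resp.\ ingressive, $\boxtimes$ is the oplax Gray tensor product, and $\mathbf{Cat}$ is the $2$-category of categories. Only the lowest degrees will matter. The anima of objects of $\iota(\C^\dagger)$ is $\C^\simeq$, and its horizontal resp.\ vertical morphisms are the egressive resp.\ ingressive ones. The anima of objects of $\bbCat$ is $\Cat^\simeq$, and its morphisms in either direction are functors.

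\begin{theorem}[{\cite[Proposition 4.5, Theorem 4.6]{Juran}}]\label{Juran}
There is an equivalence
\[
\Ortho(\C^\dagger)^\simeq\simeq\Map_{\DCat}(\iota(\C^\dagger)^{\vop},\bbCat),
\]
natural in $\C^\dagger\in\Fact$, which extends ordinary straightening. That is, it is the identity of $\Cat^\simeq$ for $\C=\ast$, and the double functor associated with $\E^\dagger\to\C^\dagger$ sends an object $c$ to $\E_c$, an egressive $e$ to $e_\#$ and an ingressive $m$ to $m^*$.\qed
\end{theorem}

\section{Classifying Ambifibrations}\label{Ambifibrations}

In this section, we prove Theorem \ref{IntroClassification}. Fix $\C^\dagger=(\C,L_\C,R_\C)$ and a functor $p\colon\E\to\C$ in $\Fib(\C^\dagger)$.

\begin{notation}
Let $P$ be the class of $p$-cocartesian morphisms over $L_\C$, let $Q$ be the class of $p$-cartesian morphisms over $R_\C$, and let $V=p^{-1}(I_\C)$. All three contain the equivalences and are closed under composition.
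\end{notation}

\begin{lemma}\label{Ternary}
Composition induces equivalences
\[
P\cdot V\iso p^{-1}(L_\C),\qquad V\cdot Q\iso p^{-1}(R_\C),\qquad P\cdot V\cdot Q\iso M_\E.
\]
\end{lemma}
\begin{proof}
We claim that the following square, whose horizontal maps are composition, is cartesian:
\[
\begin{tikzcd}
P\cdot M_\E\arrow[r]\arrow[d,"p"'] & M_\E\arrow[d,"p"]\\
L_\C\cdot M_\C\arrow[r] & M_\C.
\end{tikzcd}
\]
Existence and uniqueness of cocartesian lifts with given source say that $P\simeq\E^\simeq\times_{\C^\simeq}L_\C$. So the map from $P\cdot M_\E$ to the pullback lies over $P\times\E^\simeq$, by recording the first arrow and the last object. Its fiber over $(u\colon x\to y,\,z)$ is
\[
\Map_\E(y,z)\longrightarrow\Map_\E(x,z)\times_{\Map_\C(px,pz)}\Map_\C(py,pz),
\]
which is an equivalence because $u$ is cocartesian. This proves the claim.

Restricting the bottom row to $L_\C\cdot I_\C\iso L_\C$ gives the first equivalence, and the second is dual. Restricting it to $L_\C\cdot R_\C\iso M_\C$ gives $P\cdot p^{-1}(R_\C)\iso M_\E$. Substituting the second equivalence into this gives the third.
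\end{proof}

\begin{definition}
A \textit{family} on $p$ is a lift of the map $\C^\simeq\to\Cat^\simeq$, $c\mapsto\E_c$, to $\Fact^\simeq$.
\end{definition}

The fibers of $\Fact^\simeq\to\Cat^\simeq$ are sets. So the families form a set, namely the set of collections of factorization systems $(A_c,B_c)$ on the $\E_c$ that are invariant under transport along equivalences of $\C$. Every transport-stable collection is a family, since equivalences are egressive and $A_c$ determines $B_c$.

The anima $V$ lies over $I_\C\simeq\C^\simeq$ with fibers $M_{\E_c}$. A family therefore determines classes $A,B\subseteq V$ with fibers $A_c,B_c$. They contain the equivalences, are closed under composition and satisfy $A\cdot B\iso V$, because these statements hold in each fiber over $\C^\simeq$.

\begin{theorem}\label{Classification}
The fiber of $\Ambi(\C^\dagger)^\simeq\to\Fib(\C^\dagger)$ over $p$ is discrete. Restriction to the categories $\E_c$ maps it bijectively onto the set of transport-stable families on $p$.
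\end{theorem}
\begin{proof}
The fiber is the set of factorization systems on $\E$ for which $p$ is an ambifibration.

Start with any family $(A,B)$. By the first two equivalences of Lemma \ref{Ternary}, composition embeds $P\cdot A$ and $B\cdot Q$ into $M_\E$. Call the images $L$ and $R$. Then $P\subseteq L\subseteq p^{-1}(L_\C)$, and a morphism over $L_\C$ lies in $L$ exactly when its $V$-factor lies in $A$. In particular, $L\cap V=A$. The dual statements hold for $R$. The third equivalence of the lemma gives
\begin{equation}\label{Rebracketing}
L\cdot R\xleftarrow{\ \sim\ }P\cdot A\cdot B\cdot Q\iso P\cdot V\cdot Q\iso M_\E,
\qquad\text{hence}\qquad L\cdot R\iso M_\E.
\end{equation}

Since $P$ and $A$ are closed under composition, $L$ is closed under composition if and only if $u\circ a\in L$ for all composable $a\in A$ and $u\in P$. We may take $a\colon x\to y$ in a fiber. Put $e=p(u)$. The square defining cocartesian transport,
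\[
\begin{tikzcd}
x\arrow[r,"\in P"]\arrow[d,"a"'] & e_\#x\arrow[d,"e_\#a"]\\
y\arrow[r,"u"'] & e_\#y,
\end{tikzcd}
\]
shows that the $V$-factor of $u\circ a$ is $e_\#a$. Thus $u\circ a\in L$ if and only if $e_\#a\in A$. Together with the dual statement, \eqref{Rebracketing} and Lemma \ref{Criterion}, this shows:
\begin{equation}\label{Iff}
(L,R)\text{ is a factorization system}\iff(A,B)\text{ is transport-stable}.
\end{equation}
In that case, $(L,R)$ makes $p$ an ambifibration and restricts to $(A,B)$, by the properties of $L$ and $R$ noted above.

Conversely, suppose that $(L',R')$ makes $p$ an ambifibration, and construct $(L,R)$ from its family $(L'\cap V,R'\cap V)$. As $P\subseteq L'$ and $Q\subseteq R'$, we have $L\cdot R\subseteq L'\cdot R'$. Both anima map to $M_\E$ by equivalences, so they are equal. Considering the pairs $(l',\id)$ and $(\id,r')$ gives $L=L'$ and $R=R'$. So $(L',R')$ is recovered from its family, which is transport-stable by \eqref{Iff}.
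\end{proof}

\begin{corollary}\label{OrthoFib}
The forgetful map $\Ortho(\C^\dagger)^\simeq\to\Fib(\C^\dagger)$ is an equivalence.
\end{corollary}
\begin{proof}
In the notation above, an ambifibration is a curved orthofibration if and only if $R=Q$, i.e.\ $B=I_\E$. Exactly one family has this property, namely $(V,I_\E)$, and it is transport-stable. Hence every fiber is a point.
\end{proof}

\section{The Un/Straightening Equivalence}\label{Straightening}

In this section, we deduce Theorem \ref{IntroUnStraightening}. We begin with the target of the straightening. Evaluation $X\mapsto X_{0,0}$ on bisimplicial anima has a right adjoint $T$, given by right Kan extension. Explicitly, $(TS)_{n,k}=S^{(n+1)(k+1)}$, with one factor for each vertex of the grid $[n]\times[k]$.

\begin{definition}[{\cite[Definition 5.1]{Geiss}}]
Let $Y=\bbCat\times_{T\Cat^\simeq}T\Fact^\simeq$, so that a point of $Y_{n,k}$ is a grid in $\bbCat$ with a factorization system on each entry. Then $\bbFact_{n,k}\subseteq Y_{n,k}$ is the sub-anima of grids whose horizontal functors preserve egressive morphisms and whose vertical functors preserve ingressive morphisms.
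\end{definition}

The following check is needed only so that the theorem can be stated in $\DCat$.

\begin{lemma}
The bisimplicial anima $\bbFact$ is a double category.
\end{lemma}
\begin{proof}
The Segal conditions hold for the pullback $Y$. They pass to $\bbFact$, since the preservation conditions hold for identities and are closed under composition.

For completeness of $\bbFact_{\bullet,k}$, we show that the anima of equivalences with a given source is contractible. This holds in $\bbCat_{\bullet,k}$, so it suffices to consider the equivalences over an identity. These form a subset of the set of choices of new factorization systems on the $k+1$ entries of the source. Invertibility forces the old and new egressive classes to agree, so only the identity occurs. The other direction is the same, using ingressive classes.
\end{proof}

\begin{theorem}[Un/Straightening]\label{UnStraightening}
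There is an equivalence, natural in $\C^\dagger\in\Fact$,
\[
\Ambi(\C^\dagger)^\simeq\simeq\Map_{\DCat}(\iota(\C^\dagger)^{\vop},\bbFact).
\]
\end{theorem}
\begin{proof}
For a presheaf $G$ on $\Fact$, restriction along the points of $\C^\simeq=\Map_\Fact(\ast,\C^\dagger)$ gives a map $G(\C^\dagger)\to\Map(\C^\simeq,G(\ast))$, natural in both $G$ and $\C^\dagger$. Using this for $G=\Fib$, form the presheaf
\[
\Fam(\C^\dagger)\coloneqq\Fib(\C^\dagger)\times_{\Map(\C^\simeq,\Cat^\simeq)}\Map(\C^\simeq,\Fact^\simeq)
\]
of functors equipped with a family. We show that both sides of the theorem are its subpresheaf of transport-stable families.

The forgetful map $\Ambi(-)^\simeq\to\Fib$ has value $\Fact^\simeq\to\Cat^\simeq$ at $\ast$. It therefore induces a map of presheaves $\Ambi(-)^\simeq\to\Fam$ over $\Fib$, which restricts a factorization system to the fibers. By Theorem \ref{Classification}, applied over each point of $\Fib(\C^\dagger)$, this map is an equivalence onto the transport-stable families.

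Now put $X=\iota(\C^\dagger)^{\vop}$, so that $X_{0,0}=\C^\simeq$. Theorem \ref{Juran} and Corollary \ref{OrthoFib} give a natural equivalence $\Map(X,\bbCat)\simeq\Fib(\C^\dagger)$. It is the identity at $\ast$, hence lies over $\Map(\C^\simeq,\Cat^\simeq)$. With the adjunction defining $T$, we obtain natural equivalences
\[
\Map(X,Y)\simeq\Map(X,\bbCat)\times_{\Map(\C^\simeq,\Cat^\simeq)}\Map(\C^\simeq,\Fact^\simeq)\simeq\Fam(\C^\dagger).
\]
Since $\bbFact$ is a subobject of $Y$, the anima $\Map(X,\bbFact)$ is the sub-anima of maps $X\to Y$ that land in it in each degree. By definition of $\bbFact$, this means that every $e_\#$ preserves egressive morphisms and every $m^*$ preserves ingressive morphisms. These are again the transport-stable families.
\end{proof}

\begin{remark}
The equivalence lies over $\Fib(\C^\dagger)\simeq\Map(X,\bbCat)$. So the straightening of an ambifibration is Juran's straightening of its underlying functor, with each fiber carrying the restricted factorization system. This is the description given in \cite{Geiss}.
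\end{remark}

\section{Monadicity}\label{MonadicitySection}

In this section, we prove Theorem \ref{IntroMonadicity}. The main point is that a functorial factorization produces orthogonal pairs even if it is not known to be fully faithful. For ordinary categories, this idea goes back to \cite{KT}.

\begin{lemma}\label{Retract}
Let $\sigma\colon\Ar(\D)\to\Fun([2],\D)$ be a section of composition, factoring each $f$ as $\rho(f)\circ\lambda(f)$. Assume that both factors of every identity are invertible. If $\rho(l)$ and $\lambda(r)$ are invertible, then $l\colon a\to b$ is left orthogonal to $r\colon x\to y$.
\end{lemma}
\begin{proof}
The map \eqref{Orthogonality} is the map $\Map(\id_b,\id_x)\to\Map(l,r)$ induced by the canonical morphisms $l\to\id_b$ and $\id_x\to r$ of $\Ar(\D)$. Since $\sigma$ is a section, it is a retract of
\[
\theta\colon\Map(\sigma(\id_b),\sigma(\id_x))\longrightarrow\Map(\sigma(l),\sigma(r)).
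\]
So it suffices to show that $\theta$ is an equivalence. For $u,v\in\Fun([2],\D)$, we have
\[
\Map(u,v)\simeq\Map(u_0,v_0)\times_{\Map(u_0,v_1)}\Map(u_1,v_1)\times_{\Map(u_1,v_2)}\Map(u_2,v_2).
\]
If $u_1\to u_2$ and $v_0\to v_1$ are invertible, the projection to $\Map(u_1,v_1)$ is therefore an equivalence. This applies to both the source and the target of $\theta$. Finally, $\sigma(l)\to\sigma(\id_b)$ is invertible at the vertex $2$, hence at $1$, and $\sigma(\id_x)\to\sigma(r)$ is invertible at the vertex $0$, hence at $1$.
\end{proof}

We also recall the left adjoint. The category $\Ar(\C)$ carries a factorization system $\Ar(\C)^\dagger$ whose egressive resp.\ ingressive morphisms are the squares invertible on sources resp.\ targets \cite[Example 4.7]{HHLN}.

\begin{proposition}[{cf.\ \cite[Proposition 4.8]{HHLN}}]\label{Free}
The functor $\Ar(-)^\dagger$ is left adjoint to the forgetful functor $U\colon\Fact\to\Cat$.
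\end{proposition}
\begin{proof}
The unit is $\delta\colon x\mapsto\id_x$. The counit is $\mu=\ev_1\circ\sigma$, which preserves both classes by the cancellation properties in Recollection \ref{Basics}. The natural map $x\to\mu(\id_x)$ is invertible, so $\mu\circ\delta\simeq\id$. For $f\colon x\to y$, the natural factorization $\id_x\to f\to\id_y$ of $\delta(f)$ is egressive-ingressive, so $\mu\circ\Ar(\delta)\simeq\id$.
\end{proof}

\begin{theorem}\label{Monadicity}
The functor $U\colon\Fact\to\Cat$ is a monadic right adjoint.
\end{theorem}
\begin{proof}
Two factorization systems on the same category with $L\subseteq L'$ and $R\subseteq R'$ coincide by Recollection \ref{Basics}(1), so $U$ is conservative. By Proposition \ref{Free} and the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, it remains to show that every $U$-split simplicial object $\C_\bullet^\dagger$ has a colimit preserved by $U$.

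Let $\D$ be the colimit of $\C_\bullet$ in $\Cat$, with structure map $q\colon\C_0\to\D$. The colimit is split, so $q$ has a section and each $\Fun([k],-)$ preserves the colimit. The natural sections $\sigma\colon\Ar(\C_\bullet)\to\Fun([2],\C_\bullet)$ therefore induce a section $\sigma\colon\Ar(\D)\to\Fun([2],\D)$ of composition with $\sigma q\simeq q\sigma$.

Let $L$ resp.\ $R$ be the essential image under $q$ of the egressive resp.\ ingressive morphisms. Every object and morphism of $\D$ lifts to $\C_0$. Hence both classes contain the identities, and every morphism is of the form $r\circ l$ with $l\in L$ and $r\in R$. From $\sigma q\simeq q\sigma$ we see that $\rho(l)$ is invertible for $l\in L$ and that $\lambda(r)$ is invertible for $r\in R$. By Lemma \ref{Retract}, $\D^\dagger=(\D,L,R)$ is an object of $\Fact$.

Each $\C_n\to\D$ is a simplicial structure map followed by $q$, so it preserves both classes, and the colimit cocone lifts to $\Fact$. For $\E^\dagger\in\Fact$, both $\Map_\Fact(\D^\dagger,\E^\dagger)$ and $\lim_n\Map_\Fact(\C_n^\dagger,\E^\dagger)$ are sub-anima of $\Map_\Cat(\D,\E)\simeq\lim_n\Map_\Cat(\C_n,\E)$. Both consist of the functors $g$ for which $gq$ preserves the two classes. So $\D^\dagger$ is the colimit in $\Fact$.
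\end{proof}

\begin{remark}\label{Gap}
The proof in \cite{Geiss} uses Proposition 6.3 of that paper. It asserts that a levelwise fully faithful map between split simplicial categories, if it has a retraction, is fully faithful on colimits. This can fail when the map does not commute with the splittings, and $\sigma$ need not commute with them. For example, attach $\Delta^1$ along one vertex to the constant simplicial anima $S^1$. Contracting $\Delta^1$ to that vertex splits the result $Z_\bullet$, with colimit $S^1$. The other vertex gives a map $\ast\to Z_\bullet$ that has a retraction and is levelwise the inclusion of a component. But $\ast\to S^1$ is not fully faithful. Lemma \ref{Retract} makes this step unnecessary.
\end{remark}

\end{document}
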